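\documentclass[a4paper,10pt,reqno]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\di}{\,\mathrm d}
\newcommand{\sfd}{\mathsf d}
\newcommand{\mm}{\mathfrak m}
\newcommand{\qq}{\mathfrak q}
\newcommand{\I}{\mathcal I}
\newcommand{\cE}{\mathcal E}
\newcommand{\EE}{\mathbb E}
\newcommand{\sv}{\mathsf v}
\newcommand{\sr}{\mathsf r}
\DeclareMathOperator{\RCD}{RCD}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\diam}{diam}
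\DeclareMathOperator{\Susp}{Susp}
\DeclareMathOperator{\sech}{sech}

\begin{document}
\title{\large\bf Sharp stability of the reverse H\"older inequality for first Dirichlet eigenfunctions on $\RCD(K,N)$ spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the optimal rate of stability for Chiti's reverse H\"older inequality on $\RCD(K,N)$ spaces with $K>0$. If the inequality has deficit $\delta$ for one pair of exponents $0<p<q\le\infty$, then, up to errors of order $\delta^{1/N}$, the diameter is maximal, the eigenfunction is radial, and the space is a spherical suspension in the measured Gromov--Hausdorff sense. The proof also gives the optimal exponent $1/N$ for the distance from a suspension in terms of the Lichnerowicz deficit, and for the quantitative L\'evy--Gromov inequality. The results appear to be new for smooth manifolds too.
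\end{abstract}

\section{Introduction}

The purpose of this paper is to determine how close a space and a first Dirichlet eigenfunction must be to the model ones when the reverse H\"older inequality of Gunes and Mondino \cite{GM} is almost an equality. We work on $\RCD(K,N)$ spaces with $K>0$ and $N\in(1,\infty)$, a class which contains the closed $N$-manifolds with $\mathrm{Ric}\ge K$ and their limits. After rescaling, $(X,\sfd,\mm)$ will always be an $\RCD(N-1,N)$ space with more than one point, and $\mm$ a probability measure with full support.

Let $\Omega\subset X$ be a domain (a connected open set) with $\mm(\Omega)\in(0,1)$, and let $\lambda=\lambda_X(\Omega)$ be its first Dirichlet eigenvalue. We consider a positive weak solution of
\begin{equation}\label{eq:pde}
-\Delta u=\lambda u\ \text{ in }\Omega,\qquad u\in W^{1,2}_0(\Omega),
\end{equation}
extended by zero to $X$. It is to be compared with its counterpart on the model space $[0,\pi]$, endowed with the probability measure $\mm_N=h_N\di t$, where $h_N=c_N^{-1}\sin^{N-1}$. We put
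\[
V(r)=\mm_N[0,r],\qquad r(v)=V^{-1}(v),\qquad \I(v)=h_N(r(v)).
\]

\subsection{Main Theorems}

By the Faber--Krahn inequality \cite{MS} there is $\alpha=\alpha(N,\lambda)\le\mm(\Omega)$ such that the model domain $[0,r(\alpha))$ has first Dirichlet eigenvalue $\lambda$. Let $z$ be its positive eigenfunction, extended by zero. Given $0<p<q\le\infty$, we normalise $u$ and $z$ and define the deficit $\delta$ by
\begin{equation}\label{eq:deficit}
\int u^p\di\mm=\int z^p\di\mm_N=1,\qquad \delta=\|z\|_{L^q(\mm_N)}-\|u\|_{L^q(\mm)}.
\end{equation}
The reverse H\"older inequality \cite[Theorem 1.2]{GM} says that $\delta\ge0$. The stability result \cite[Theorem 1.3]{GM} treats $p=1$ and an unbounded set of exponents $q$, which forces the deficit for $q=\infty$ to be small. It gives $\pi-\diam X\le C\delta^{1/(2N)}$, and closeness to a spherical suspension with no rate.

Let $\Susp(X)$ be the infimum of the measured Gromov--Hausdorff distances from $X$ to the spherical suspensions $[0,\pi]\times^{N-1}_{\sin}Y$ over compact geodesic spaces $Y$; see Section \ref{sec:susp}. Our main result is the following.

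\begin{theorem}[Sharp stability in the reverse H\"older inequality]\label{thm:main}
Let $N>1$, $\lambda>0$ and $0<p<q\le\infty$. There is $C=C(N,\lambda,p,q)$ such that, for all $X,\Omega,u,z,\delta$ as above with $\lambda_X(\Omega)=\lambda$,
\begin{align}
\pi-\diam X&\le C\delta^{1/N},\label{eq:m1}\\
\Susp(X)&\le C\delta^{1/N},\label{eq:m2}\\
\int_X\big|u^p-z^p(\sfd(x_0,\cdot))\big|\di\mm&\le C\delta^{1/N}\quad\text{for some }x_0\in X.\label{eq:m3}
\end{align}
\end{theorem}

The proof rests on two statements of independent interest. Let $\lambda_1(X)\ge N$ denote the first non-zero eigenvalue of $-\Delta$ on the whole of $X$.

\begin{theorem}[Sharp stability in the Lichnerowicz--Obata theorem]\label{thm:obata}
For every $N>1$,
\[
\Susp(X)\le C(N)\,(\lambda_1(X)-N)^{1/N}.
\]
\end{theorem}

\begin{theorem}[Sharp stability in the L\'evy--Gromov inequality]\label{thm:LG}
Let $E\subset X$ be a Borel set with $\mm(E)=v\in[v_0,1-v_0]$, $v_0>0$, and let $\delta_E=\Per(E)-\I(v)$. There are $C=C(N,v_0)$ and $x_0\in X$ such that
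\[
\mm\big(E\triangle B_{r(v)}(x_0)\big)\le C\delta_E^{1/N},\qquad (\pi-\diam X)^N+\lambda_1(X)-N\le C\delta_E .
\]
\end{theorem}

The exponent $1/N$ is optimal in \eqref{eq:m1} and \eqref{eq:m2}, in \eqref{eq:m3} when $q<\infty$, and in Theorems \ref{thm:obata} and \ref{thm:LG}. For integer $N$ this is so even among smooth closed $N$-manifolds (Section \ref{sec:sharp}). We do not determine the best exponent in \eqref{eq:m3} for $q=\infty$, and we do not claim that the base $Y$ which we construct satisfies a curvature bound.

\subsubsection*{Related literature}

Reverse H\"older inequalities for eigenfunctions go back to Payne--Rayner \cite{PR} and Chiti \cite{Chiti}. Besides \cite{GM}, the closest results known to us are these.
\begin{itemize}
\item Wu \cite{Wu} extended \cite{GM} to the $p$-Laplacian. The stability statement there again concerns the diameter and needs an unbounded set of exponents.
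\item In $\R^n$, Amato et al.\ \cite{Am} bound the $L^p$ distance between $u$ and a translate of $z$ by the power $1/((q+1)\max\{2,p\})$ of the deficit, for $1\le p<q<\infty$. They also show that the deficit does not control the Fraenkel asymmetry of $\Omega$.
\item Cavalletti--Maggi--Mondino \cite{CMM} proved the diameter bound of Theorem \ref{thm:LG}, and the bound on $E\triangle B_{r(v)}(x_0)$ with exponent $N/(N^2+2N-1)$. They left open the sharp exponent, as well as a quantitative Gromov--Hausdorff estimate. Section \ref{sec:LG} refines their method.
\item Equality in $\lambda_1\ge N$ was characterised by Ketterer \cite{Ket}. Cavalletti--Mondino--Semola \cite{CMS} proved $(\pi-\diam X)^N\le C(N)(\lambda_1-N)$ and an estimate on the shape of almost optimal functions. Sharp estimates on the distribution of such functions are in \cite{FGS,FV}. For Gromov--Hausdorff almost rigidity on manifolds see Cheeger--Colding \cite{CC}, Aubry \cite{Au} and Bertrand \cite{Be}. We know of no earlier optimal rate for the distance from a suspension.
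\end{itemize}
The proof of Theorem \ref{thm:obata} borrows three ideas: integrating an $L^2$ Hessian bound along geodesics \cite{CC}, estimating $|\nabla f|^2+f^2$ in $L^1$ \cite{FGS}, and keeping most of a small ball together under a flow \cite{CN,Deng}. What gives the sharp rate is that a Hessian error of $L^2$ norm $\eps^{N/2}$ is averaged over the $\eps$-neighbourhood of a \emph{two-dimensional} family of points. This costs $\eps^{N/2}\eps^{-(N-2)/2}=\eps$. The potential of a needle decomposition was related to the Poincar\'e inequality, in the Gaussian setting, by Mai--Ohta \cite{MO}.

\section{Preliminaries}

We refer to \cite[Section 2]{GM} for the $\RCD$ condition, Sobolev functions and perimeter. Here $|\nabla f|$ is the minimal weak upper gradient and $\sfd_y=\sfd(y,\cdot)$. The positive constants $c,C$ depend only on the parameters allowed in the theorem being proved, and $a\simeq b$ means $ca\le b\le Ca$.

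\subsection{Volume comparison and localization}

The space $X$ is compact and geodesic, with $\diam X\le\pi$. By the Bishop--Gromov inequality, $\mm$ is doubling and $\mm(B_r(x))\ge V(r)$ for $r\le\pi$. The next fact is well known (cf.\ \cite{CMM}).

\begin{lemma}\label{lem:anti}
If $\sfd(x,y_1),\sfd(x,y_2)\ge\pi-a$, then $\sfd(y_1,y_2)\le C(N)a$.
\end{lemma}
\begin{proof}
Assume $a<\pi/2$ and $2r=\sfd(y_1,y_2)>0$. The balls $B_r(y_1)$, $B_r(y_2)$ and $B_{\pi-a-r}(x)$ are disjoint. Hence $2V(r)\le V(r+a)\le(1+a/r)^NV(r)$.
\end{proof}

A \emph{needle} is a compact interval of length $D\in(0,\pi]$ with a probability density $h$, positive in the interior, such that $(h^{1/(N-1)})''+h^{1/(N-1)}\le0$ in distributions. If $N<2$, then $X$ is itself a needle: by \cite{KL} it is an interval or a circle, and no density on a circle satisfies this inequality.

We use the localization theorem \cite{Kl,CM1} in the following form. Let $\mm(E)=v\in(0,1)$. Let $\phi$ be a $1$-Lipschitz Kantorovich potential for the $L^1$ transport from $\mm|_E/v$ to $\mm|_{E^c}/(1-v)$, so that optimal plans are concentrated on $\{\phi(y)-\phi(x)=\sfd(x,y)\}$. On a set of full measure, $|\phi(x)-\phi(y)|=\sfd(x,y)$ is an equivalence relation. Its classes $X_i$, $i\in Q$, are segments, which we orient by increasing $\phi$. Moreover $\mm=\int\mm_i\di\qq(i)$ with $\qq$ a probability measure, and for almost every $i$ the pair $(\overline{X_i},\mm_i)$ is a needle and $\mm_i(E)=v$. Lipschitz approximation and Fatou's lemma give $\int\Per_{X_i}(E)\di\qq\le\Per(E)$. They also show that $u\in W^{1,2}(X)$ has a locally absolutely continuous representative inside almost every needle, with $|u'|\le|\nabla u|$.

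Almost every pair $(x,y)$ is joined by a unique unit speed geodesic $\gamma_{xy}$. The measure contraction property implies:
\begin{equation}\label{eq:mcp}
\begin{gathered}
\text{if $x,y$ are independent random points with laws $\le A\mm$, and $a\in[0,1]$,}\\
\text{then $\gamma_{xy}(a\,\sfd(x,y))$ has law $\le2^NA\mm$.}
\end{gathered}
\end{equation}
For fixed $y$, the measure $\mm$ disintegrates along the rays issuing from $y$, with densities satisfying $h(r)\le2^{N-1}h(r')$ for $r/2\le r'\le r$; see \cite{CM2}. Thus, for Borel functions $g,G\ge0$,
\begin{equation}\label{eq:ray}
\int g(x)\int_0^{\sfd(x,y)/2}G(\gamma_{xy}(r))\di r\di\mm(x)\le 2^{N-1}\Big(\operatorname*{ess\,sup}_{\text{rays}}\int_{\text{ray}}g\di r\Big)\int G\di\mm .
\end{equation}

\subsection{Second order calculus and flows}

Let $P_t$ be the heat semigroup. The heat kernel bounds of \cite{JLZ} and the spectral gap give, for a signed measure $\nu$ with $\nu(X)=0$,
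\begin{equation}\label{eq:heat}
\|P_t\nu\|_\infty+\sqrt t\,\Lip(P_t\nu)\le C(N)\,t^{-N/2}e^{-t}\,|\nu|(X),\qquad t>0.
\end{equation}
Let $f$ be an eigenfunction of the Laplacian on $X$ plus a constant. Then $f$ is Lipschitz, $\Hess f\in L^2$, and $|\nabla f|^2$ is a Sobolev function with differential $2\Hess f(\nabla f,\cdot)$ \cite{Gi}. With $\mathrm g$ the metric tensor, the improved Bochner inequality \cite{Han} gives, as measures,
\begin{equation}\label{eq:bochner}
\tfrac12\Delta|\nabla f|^2\ge\Big(\big|\Hess f-\tfrac{\Delta f}N\mathrm g\big|^2+\tfrac{(\Delta f)^2}N+\langle\nabla f,\nabla\Delta f\rangle+(N-1)|\nabla f|^2\Big)\mm .
\end{equation}

Apply the differentiation formula of Gigli--Tamanini \cite{GT} to the contraction of $\mm$ towards a point (see also \cite[Section 3]{Deng}). For almost every $(x,y)$, with $\gamma=\gamma_{xy}$ and $\mathsf t=-\nabla\sfd_y$, it shows that $(f\circ\gamma)'=\langle\nabla f,\mathsf t\rangle\circ\gamma$ and $|\nabla f|^2\circ\gamma$ have absolutely continuous representatives. Their initial values are $\langle\nabla f,\mathsf t\rangle(x)$ and $|\nabla f|^2(x)$, and
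\begin{equation}\label{eq:second}
(f\circ\gamma)''=\Hess f(\mathsf t,\mathsf t)\circ\gamma,\qquad(|\nabla f|^2\circ\gamma)'=2\Hess f(\nabla f,\mathsf t)\circ\gamma .
\end{equation}

The field $-\nabla f$ has a regular Lagrangian flow $(F_\sigma)_{\sigma\in\R}$ \cite{AT}. It is a group up to null sets, and its trajectories have speed $|\nabla f|$. For Lipschitz $g$ we have $\partial_\sigma(g\circ F_\sigma)=-\langle\nabla f,\nabla g\rangle\circ F_\sigma$ almost everywhere. For almost every pair of trajectories, the derivative of their distance is the sum of the two partial derivatives \cite[Section 3]{Deng}. Finally, $(F_{-\sigma})_\sharp\mm=J_\sigma\mm$ with $|\log J_\sigma|\le|\sigma|\,\|\Delta f\|_\infty$, and
\begin{equation}\label{eq:jac}
J_\sigma=\exp\Big(-\int_0^\sigma\Delta f\circ F_\tau\di\tau\Big).
\end{equation}
Indeed $J_{\sigma+\tau}=J_\sigma\cdot J_\tau\circ F_\sigma$, and testing against Lipschitz functions shows that $\tau^{-1}\log J_\tau\to-\Delta f$ weakly$^*$ in $L^\infty$ as $\tau\to0$.

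\subsection{Spherical suspensions}\label{sec:susp}

For $a,s,t\in[0,\pi]$ define $D_a(s,t)\in[0,\pi]$ by
\[
\cos D_a(s,t)=\cos s\cos t+\sin s\sin t\cos a .
\]
This is the distance on $\mathbb S^2$ in polar coordinates, and
\begin{equation}\label{eq:trig}
0\le\partial_aD_a\le\min\{\sin s,\sin t\},\qquad\sin^2(D_a/2)\ge\sin s\sin t\,\sin^2(a/2).
\end{equation}
Let $(Y,\sfd_Y,\nu)$ be a compact geodesic probability space, possibly a point. Its suspension $\Sigma Y=[0,\pi]\times_{\sin}^{N-1}Y$ is $[0,\pi]\times Y$, with each end collapsed to a point, with the distance $D_{\min\{\sfd_Y(y,y'),\pi\}}(s,t)$ and the measure $\mm_N\otimes\nu$. We metrise measured Gromov--Hausdorff convergence by $\sfd_{mGH}$, the infimum over isometric embeddings in a common space of the Hausdorff distance plus the Wasserstein distance $W_1$. Then $\Susp(X)=\inf_Y\sfd_{mGH}(X,\Sigma Y)$.

\section{Proofs of the results}

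\subsection{Almost isoperimetric sets}\label{sec:LG}

On a needle $([0,D],h)$ put $\sv(x)=\int_0^xh$ and $\sr=V^{-1}\circ\sv$. These coordinates send the measure of the needle to Lebesgue measure on $[0,1]$ and to $\mm_N$ respectively.

\begin{lemma}\label{lem:1d}
On every needle $h\ge\I(\sv)$. Hence $\sr'\ge1$ and $0\le\sr(x)-x\le\pi-D$. If $E$ has measure $v\in[v_0,1-v_0]$ and $\beta=\Per(E)-\I(v)$, then $\beta\ge0$ and:
\begin{itemize}
\item[(i)] $E$ differs from $\{\sv<v\}$ or from $\{\sv>1-v\}$ by a set of measure at most $C\beta$;
\item[(ii)] $h$ is $C\beta$-close in $L^1(\R)$ to a translate of $h_N\mathbf 1_{[0,\pi]}$, and therefore $(\pi-D)^N\le C\beta$.
\end{itemize}
\end{lemma}
\begin{proof}
Fix an interior point $x$ and let $s=\sv(x)$. By Sturm comparison, some multiple $\bar h$ of a translate of $h_N\mathbf 1_{[0,\pi]}$ satisfies $\bar h\ge h$ and $\bar h(x)=h(x)$. Its masses to the left and to the right of $x$ are $s+e_1$ and $1-s+e_2$, with $e_1,e_2\ge0$. Thus
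\[
h(x)=J(s+e_1,1-s+e_2),\qquad\text{where }J(a,b)=(a+b)\,\I\big(\tfrac a{a+b}\big).
\]
Both partial derivatives of $J$ are positive, because $\I$ is strictly concave and vanishes at $0$ and $1$. So, with $c>0$ locally uniform in $s\in(0,1)$,
\begin{equation}\label{eq:tangent}
h(x)\ge\I(s)+c\min\{1,\|\bar h-h\|_{L^1(\R)}\}.
\end{equation}

Assume $\beta<\infty$. In the coordinate $\sv$, the essential boundary of $E$ is a non-empty locally finite set $\{s_k\}\subset(0,1)$, and $\Per(E)\ge\sum\I(s_k)$. Write $\bar s=\min\{s,1-s\}$. Label the points so that $\bar s_1$ is largest, and let $R=\sum_{k\ge2}\bar s_k$. Then $E$ differs from $[0,s_1]$ or $[s_1,1]$ by measure at most $R$, so $|\bar s_1-\bar v|\le R$.

On $(0,\frac12]$ the function $j(s)=\I(s)/s$ satisfies $j\ge c$ and $j'\le-c$. In particular $\Per(E)\ge(\bar s_1+R)j(\bar s_1)$. If $\bar s_1\ge\bar v$, this gives $\beta\ge cR$. If $\bar s_1<\bar v$, it gives
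\[
\beta\ge(\bar s_1+R-\bar v)j(\bar s_1)+\bar v\big(j(\bar s_1)-j(\bar v)\big)\ge cR .
\]
This proves (i). For (ii) we may assume that $\beta$ is small. At the point with $\sv=s_1$ we have $h-\I(s_1)\le\beta+\I(v)-\I(s_1)\le C\beta$, and \eqref{eq:tangent} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:LG}]
Localize $E$. Let $D_i$ be the length of $X_i$ and $\delta_i=\Per_{X_i}(E)-\I(v)$, so that $\int\delta_i\di\qq\le\delta_E$. Let $x_0$ be a minimum point of $\phi$. We claim that, for almost every $i$,
\begin{equation}\label{eq:needles}
\mm_i\big(E\triangle\{\sr<r(v)\}\big)\le C\delta_i,\qquad|\sfd_{x_0}-\sr|\le C\delta_i^{1/N}\ \text{ on }X_i.
\end{equation}
An optimal plan moves mass forwards inside each needle. Hence, on almost every needle, the mean of $\sv$ on $E$ is at most its mean on $E^c$; that is, $\int_E\sv\di\mm_i\le v/2$. The integral of $\sv$ over $\{\sv>1-v\}$ is $v/2+v(1-v)/2$. So the second alternative of Lemma \ref{lem:1d}(i) forces $\delta_i\ge c$, and the first bound follows.

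Let $a_i,b_i$ be the initial and final points of $X_i$. Then $\sfd(x_0,b_i)\ge\phi(b_i)-\phi(x_0)\ge D_i=\sfd(a_i,b_i)$. Lemma \ref{lem:anti} gives $\sfd(x_0,a_i)\le C(\pi-D_i)$, and Lemma \ref{lem:1d} gives the second bound.

Integrating \eqref{eq:needles} and using Jensen's inequality, we get $\mm(E\triangle B_{r(v)}(x_0))\le C\delta_E^{1/N}$. Integrating $(\pi-\diam X)^N\le(\pi-D_i)^N\le C\delta_i$, we get the diameter bound.

Finally choose $a\in\R$ such that $g=\cos(\phi-a)$ has mean zero. For every $b$,
\[
\int\cos^2(t+b)\di\mm_N(t)=\frac{\cos^2b+N\sin^2b}{N+1}\ge\frac1{N+1}.
\]
By Lemma \ref{lem:1d}(ii), $\int g^2\di\mm\ge\frac1{N+1}-C\delta_E$. Since $|\nabla g|^2\le1-g^2$, this gives $\lambda_1\le N+C\delta_E$ whenever $\delta_E\le c(N,v_0)$.
\end{proof}

\noindent\emph{Range of the spectral bound.} In Theorem \ref{thm:LG} the estimate on $\lambda_1(X)-N$ is asserted only for $\delta_E\le c(N,v_0)$, which is the only case we use. The restriction is needed: when the metric is shrunk, $\lambda_1$ grows like $\delta_E^2$. The other two estimates hold for every $\delta_E$.

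\subsection{Distance from a suspension}

Until the end of the proof of Proposition \ref{prop:cos} we assume that $N\ge2$ and $\lambda_1-N\le\eps^N$, where $\eps>0$ is small in terms of $N$.

\begin{lemma}\label{lem:height}
There are points $p_\pm$ and a function $f:X\to[-1,1]$, equal to an eigenfunction plus a constant, with the following properties. Put
\[
\rho=\arccos f,\qquad S=\sin\rho,\qquad w=S^2-|\nabla f|^2,\qquad\cE=|\Hess f+f\mathrm g|.
\]
\begin{itemize}
\item[(a)] $\int\cE^2\di\mm\le C\eps^N$ and $|\Delta f+Nf|\le C\eps$.
\item[(b)] $-C\eps^{3/2}(S+\eps)^{1/2}\le w\le C\eps^{3/2}(S+\eps)^{1/2}+w_1$, where $w_1\ge0$ and $\int w_1\di\mm\le C\eps^{N+2}$. In particular $|\nabla f|\le S+C\eps$.
\item[(c)] $|\rho(x)-\rho(y)|\le\sfd(x,y)+C\eps$ for all $x,y$. Also $\rho(p_+)\le C\eps$ and $\rho(p_-)\ge\pi-C\eps$.
\item[(d)] $\sfd_{p_+}\le C(\rho+\eps)$, $\sfd_{p_-}\le C(\pi-\rho+\eps)$, and $\mm(\{S\le s\})\le Cs^N$ for $s\ge\eps$.
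\end{itemize}
\end{lemma}
\begin{proof}
Let $-\Delta f_0=\lambda_1f_0$, normalised so that $h_0=|\nabla f_0|^2+f_0^2$ has mean $1$. By \eqref{eq:heat}, $h_0\le C$. By \eqref{eq:bochner},
\[
\tfrac12\Delta h_0\ge\Big(\big|\Hess f_0+\tfrac{\lambda_1}Nf_0\mathrm g\big|^2+(\lambda_1-N)\big(\tfrac{\lambda_1}Nf_0^2-|\nabla f_0|^2\big)\Big)\mm .
\]
The left side has total mass zero. Hence (a) holds for $f_0$, $\Delta h_0\ge-C\eps^N\mm$, and $|\Delta h_0|(X)\le C\eps^N$. Let $H=P_{\eps^2}h_0$ and $w_1=2|h_0-H|$. Integrate $\partial_tP_th_0=P_t\Delta h_0$ over $(0,\eps^2)$, and then over $(\eps^2,\infty)$ using \eqref{eq:heat}. We obtain $h_0\le H+C\eps^2$, $\int w_1\di\mm\le C\eps^{N+2}$, and
\[
|H(x)-H(y)|\le C\eps^2\int_{\eps^2}^\infty\min\{t^{-1},\sfd(x,y)t^{-3/2}\}\di t\le C\eps^{3/2}\sfd(x,y)^{1/2}.
\]
So $|H-1|\le C\eps^{3/2}$. If $N>2$, then \eqref{eq:heat} even gives $|H-1|\le C\eps^2$.

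Let $M_\pm=\max(\pm f_0)$ be attained at $p_\pm$. The function $M_\pm\mp f_0$ is non-negative, vanishes at $p_\pm$, and has bounded Laplacian. By the Harnack inequality it is at most $C\eps^2$ on $B_{2\eps}(p_\pm)$. By the Caccioppoli inequality, the mean of $|\nabla f_0|^2$ on $B_\eps(p_\pm)$ is at most $C\eps^2$. The mean of $w_1$ on this ball is also at most $C\eps^2$. Therefore $|H(p_\pm)-M_\pm^2|\le C\eps^2$.

We next note that, for $M\ge1$ and any choice of $f$,
\begin{equation}\label{eq:self}
-w\le C\eps^{3/2}(S+M\eps)^{1/2}\quad\Longrightarrow\quad|\rho(x)-\rho(y)|\le\sfd(x,y)+C'M^{1/4}\eps .
\end{equation}
Indeed, let $\Lambda'(s)=\sin s\,\big(\sin^2s+C\eps^{3/2}(\sin s+M\eps)^{1/2}\big)^{-1/2}$. Then $\Lambda\circ\rho$ is a $C^1$ function of $f$ with gradient at most $1$, so it is $1$-Lipschitz. Moreover $\int_0^\pi(1-\Lambda')\le C'M^{1/4}\eps$.

If $N>2$, take $f=f_0/\max\{M_+,M_-\}$. Since $M_\pm=1+O(\eps^2)$, we get (a) and (b), and then (c) by \eqref{eq:self}.

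If $N=2$, take $f=Af_0+B$ with $f(p_\pm)=\pm1$. Then $|A-1|+|B|\le C\eps^{3/2}$, so (a) holds. Let $M\ge1$ be the least number such that $|\rho(x)-\rho(y)|\le\sfd(x,y)+M\eps$ for all $x,y$. Lemma \ref{lem:anti} gives $\sfd_{p_\pm}\le C(S+M\eps)$ on $\{\pm f\ge0\}$. On the same set,
\[
-w=A^2(h_0-M_\pm^2)+2B(f\mp1),\qquad|f\mp1|\le S^2 .
\]
So the bounds on $w$ in (b) hold with $S+M\eps$ in place of $S+\eps$. By \eqref{eq:self}, $M\le CM^{1/4}$. Thus $M\le C$, which proves (b) and (c).

In both cases (d) follows from (c). For the distances use Lemma \ref{lem:anti}. For the measure note that $\{\rho\le s\}$ is disjoint from $B_{\pi-s-C\eps}(p_-)$, and symmetrically at the other pole.
\end{proof}

Let $F_\sigma$ be the flow of $-\nabla f$. Put $\vartheta(\sigma)=2\arctan e^\sigma$, so that $\vartheta'=\sin\vartheta=\sech$, and put $b=\vartheta^{-1}\circ\rho$. Where $S>0$,
\begin{equation}\label{eq:bdot}
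\partial_\sigma\,b(F_\sigma x)=(1-w/S^2)(F_\sigma x).
\end{equation}
The right side lies in $[0,2]$ when $S\ge C\eps$. Let $n$ be the largest integer with $e^{-n}\ge K_0\eps$. The constant $K_0=K_0(N)$ is taken large enough to absorb the errors $C\eps$ into $S$ on $\{|b|\le n+10\}$. The constants in Lemma \ref{lem:tube}, Definition \ref{def:mer} and Proposition \ref{prop:square} do not depend on it.

\begin{lemma}\label{lem:tube}
Let $|b(x)|\le n+1$. There is a Borel set $G_x\subset B_\eps(x)$ with
\[
\mm(B_\eps(x)\setminus G_x)\le\frac{C\eps}{S(x)}\,\mm(B_\eps(x))\le\tfrac12\mm(B_\eps(x))
\]
such that, for all $x',x''\in G_x$ and $|\sigma|\le2$,
\[
\int_{-2}^2\frac{|w|}{S^2}(F_\tau x')\di\tau\le\frac{C\eps}{S(x)},\qquad|\rho(F_\sigma x')-\vartheta(b(x)+\sigma)|\le C\eps,\qquad\sfd(F_\sigma x',F_\sigma x'')\le C\eps .
\]
\end{lemma}
\begin{proof}
Let $x',x''$ be independent and uniformly distributed in $B_\eps(x)$. For $|\sigma|\le2$, the law of $F_\sigma x'$ is at most $C\eps^{-N}\mm$, and $S(F_\sigma x')\simeq S(x)$. Thus $\EE\int_{-2}^2w_1(F_\sigma x')\di\sigma\le C\eps^2$. Call $x'$ good if this integral is at most $\eps S(x)$; this fails with probability at most $C\eps/S(x)$. Good points satisfy the first two bounds, by Lemma \ref{lem:height} and \eqref{eq:bdot}.

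Let $\gamma^\sigma$ be the geodesic from $F_\sigma x'$ to $F_\sigma x''$, and $d_\sigma$ its length. If $x'$ is good and $d_\sigma\le100\eps$, then $\gamma^\sigma$ lies in $U_\sigma=\{|\rho-\vartheta(b(x)+\sigma)|\le C\eps\}$. A given point belongs to $U_\sigma$ for a set of times $\sigma\in[-2,2]$ of measure at most $C\eps/S(x)$. So, by \eqref{eq:mcp},
\[
Z:=\int_{-2}^2\int_0^1(\cE^2\mathbf 1_{U_\sigma})(\gamma^\sigma(ad_\sigma))\di a\di\sigma\qquad\text{satisfies}\qquad\EE Z\le\frac{C\eps}{S(x)}.
\]
By \eqref{eq:second}, $|\partial_\sigma d_\sigma|\le d_\sigma\int_0^1(1+\cE(\gamma^\sigma(ad_\sigma)))\di a$. If $x'$ is good and $Z\le1$, Gronwall's lemma and continuity give $d_\sigma\le2\eps e^{2+\sqrt2}<100\eps$ for all $|\sigma|\le2$. By Fubini's theorem we can fix $x''$ so that this holds for all $x'$ outside a set of probability $C\eps/S(x)$. These points $x'$ form $G_x$.
\end{proof}

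\begin{definition}\label{def:mer}
A \emph{meridian} is a map $\xi:[0,\pi]\to X$, not necessarily continuous, such that:
\begin{itemize}
\item $|\rho(\xi(s))-s|\le C_0\eps$ for all $s$;
\item for each integer $j\in[-n,n-1]$ there is a random trajectory $x_\sigma=F_{\sigma-j}x_j$, $\sigma\in[j,j+1]$, such that each $x_\sigma$ has law at most $C_0\eps^{-N}\mm$ and, almost surely, $\sfd(x_\sigma,\xi(\vartheta(\sigma)))<C_0\eps$ for all $\sigma$.
\end{itemize}
\end{definition}

For a suitable $C_0=C_0(N)$, \emph{every $x\in X$ equals $\xi(\rho(x))$ for some meridian $\xi$.} To see this, suppose first that $|b(x)|\le n$. Pick $x'\in G_x$ and put $\xi(\vartheta(\sigma))=F_{\sigma-b(x)}x'$ on those intervals $[j,j+1]\subset[-n,n]$ which lie in $[b(x)-2,b(x)+2]$. The random trajectories are those starting uniformly in $G_x$. Continue in both directions, one unit interval at a time, applying Lemma \ref{lem:tube} at the last point reached. Consecutive pieces match within $C\eps$. Errors in height do not accumulate, since each piece is parametrised using the true value of $b$ at its centre. Outside $\vartheta([-n,n])$ choose any points of the required height, and finally reset $\xi(\rho(x))=x$. If $|b(x)|>n$, make this last change to any meridian.

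Since $|\nabla f|\le S+C\eps$, every meridian satisfies
\begin{equation}\label{eq:speed}
\sfd(\xi(s),\xi(s'))\le|s-s'|+C\eps\qquad\text{for }s,s'\in\vartheta([j,j+1]),\quad -n\le j<n.
\end{equation}
Let $\kappa(s,t,d)$ be the truncation to $[-\frac12,1]$ of $(\cos d-\cos s\cos t)/(\sin s\sin t)$. Where no truncation occurs, $s,t,d$ are the sides of a spherical triangle, and so $|\cos t-\cos s\cos d|\le\sin s\sin d$. It follows that
\begin{equation}\label{eq:kappa}
|\nabla\kappa|\le\frac{2d}{\sin s\sin t}\qquad\text{a.e.\ on }(0,\pi)^2\times[0,\pi].
\end{equation}
The next proposition is the main estimate. It says that the comparison angle between two meridians is almost constant.

\begin{proposition}\label{prop:square}
For meridians $\xi,\eta$ put
\[
D(\sigma,\tau)=\sfd\big(\xi(\vartheta(\sigma)),\eta(\vartheta(\tau))\big),\qquad k(\sigma,\tau)=\kappa\big(\vartheta(\sigma),\vartheta(\tau),D(\sigma,\tau)\big).
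\]
Let $i,j\in[-n,0]$ be integers. On any segment in $[i,i+1]\times[j,j+1]$ along which $D+\eps\le L$, the oscillation of $k$ is at most $C\eps Le^{-i-j}$.
\end{proposition}
\begin{proof}
Take independent random trajectories $x_\sigma,y_\tau$ for $\xi,\eta$ on these intervals, and let
\[
\bar k(\sigma,\tau)=\EE\,\kappa\big(\rho(x_\sigma),\rho(y_\tau),\sfd(x_\sigma,y_\tau)\big).
\]
This function is Lipschitz. By \eqref{eq:kappa}, $|k-\bar k|\le C\eps Le^{-i-j}$ on the segment, so it suffices to treat $\bar k$. We abbreviate
\[
x=x_\sigma,\quad y=y_\tau,\quad s=\rho(x)\simeq e^i,\quad t=\rho(y)\simeq e^j,\quad d=\sfd(x,y),\quad\gamma=\gamma_{xy}.
\]
Note that $s,t\in[K_0\eps,5\pi/6]$.

\emph{Step 1: a pointwise bound.} The derivative of $\kappa$ along a trajectory vanishes almost everywhere on the set where $\kappa\in\{-\frac12,1\}$. So assume $-\frac12<\kappa<1$. From
\[
2\sin\tfrac{s+t+d}2\,\sin\tfrac{s+t-d}2=(1+\kappa)\sin s\sin t\ge c\,st
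\]
we get $s+t-d\ge c\min\{s,t\}$ and $s+t+d\le2\pi-c$. By Lemma \ref{lem:height}(c), $\rho(\gamma(r))$ lies between $\max\{s-r,t-d+r\}-C\eps$ and $(s+t+d)/2+C\eps$. If $s\le4t$, this maximum is at least $\max\{cs,r-s\}$. If $s>4t$ and $r\le d/2$, then $r\le5s/8$ and the maximum is at least $3s/8$. Using also the symmetry in $x$ and $y$, we obtain
\begin{equation}\label{eq:avoid}
S(\gamma(r))\ge c(s+r)\ge\eps,\qquad S(\gamma(d-r))\ge c(t+r)\ge\eps\qquad(0\le r\le d/2).
\end{equation}

Along $\gamma$ put $\varphi=f\circ\gamma$, $e=\varphi''+\varphi$ and $\omega=(|\nabla f|^2-\varphi'^2)^{1/2}$. By \eqref{eq:second}, $|e|\le\cE$ and $(\omega^2)'=2(\Hess f+f\mathrm g)(\nabla f-\varphi'\mathsf t,\mathsf t)$. Hence $|\omega'|\le\cE$. Since $S^2=1-\varphi^2=\varphi'^2+\omega^2+w$, we have
\begin{equation}\label{eq:gain}
S^2e=(\omega^2+w)\,e-\tfrac12\varphi'\,(\omega^2+w)' .
\end{equation}
As $x$ moves with the flow, $\partial_\sigma d=\varphi'(0)$ and $\partial_\sigma s=\sin s-w(x)/\sin s$. Therefore
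\begin{align*}
\sin s\sin t\;\partial_\sigma\kappa&=-\varphi'(0)\sin d+(\cos t-\cos s\cos d)\Big(1-\frac{w(x)}{\sin^2s}\Big)\\
&=\int_0^d\sin(d-r)\,e(r)\di r+O\Big(\frac{d\,|w(x)|}s\Big).
\end{align*}
Insert \eqref{eq:gain}, and integrate by parts the term containing $w'$. We have $|\varphi'|+\omega\le CS$, $|w|\le CS^2$ and $|(\varphi'/S^2)'|\le C(1+\cE)/S^2$. Also $\cE|w|/S^2\le\cE^2+C|w|/S^2$. This gives
\[
|\partial_\sigma\kappa|\le\frac{Cd}{st}\Big[\int_0^d\Big(\frac{\cE\omega}S+\cE^2+\frac{|w|}{S^2}+\frac{|w|}{dS}\Big)\di r+\frac{|w(x)|}s\Big].
\]
Let $A_{xy}=\int_0^{d/2}\cE^2\di r$ and $\omega_{xy}=\omega(0)=(|\nabla f|^2-\langle\nabla f,\nabla\sfd_y\rangle^2)^{1/2}(x)$. We have $\omega(r)\le\omega_{xy}+\int_0^r\cE$. By \eqref{eq:avoid} and the inequalities of Cauchy--Schwarz and Hardy,
\[
\int_0^{d/2}\frac{\cE\omega}S\di r\le C\min\{1,d/s\}^{1/2}\,\omega_{xy}(A_{xy}/s)^{1/2}+CA_{xy}.
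\]
The other half of $\gamma$ is symmetric. For the terms in $w$ we use Lemma \ref{lem:height}(b), \eqref{eq:avoid} and $\int_0^dS^{-3/2}\di r\le C\eps^{-1/2}$. The same argument applies to $\partial_\tau\kappa$, and we conclude that
\begin{gather}
|\partial_\sigma\kappa|+|\partial_\tau\kappa|\le\frac{Cd}{st}(B_{xy}+B_{yx}),\qquad B_{xy}=\min\{1,d/s\}^{1/2}\,\omega_{xy}(A_{xy}/s)^{1/2}+R_{xy},\label{eq:point}\\
R_{xy}=\eps+A_{xy}+\frac{w_1(x)}\eps+\int_0^{1/2}w_1(\gamma(ad))\Big(\frac1\eps+\frac d{(\eps+ad)^2}\Big)\di a .\notag
\end{gather}

\emph{Step 2: $\EE R_{xy}\le C\eps$.} The law of $x$ is at most $C_0\eps^{-N}\mm$ and is carried by a ball of radius $C_0\eps$. Apply \eqref{eq:ray} with $g$ the indicator of this ball and $G=\cE^2$. This gives $\EE A_{xy}\le C\eps$. By \eqref{eq:mcp}, $\EE\,w_1(\gamma(ad))\le C\eps^2$ for each $a$. Since $d+\eps\simeq D+\eps$, we may replace $d$ in the last weight by the deterministic number $D+\eps$, up to a constant. The weight then has integral at most $C/\eps$.

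\emph{Step 3: a trace inequality.} Let $g_1(\sigma,\tau)=\EE[\omega_{xy}(A_{xy}/s)^{1/2}]$. We claim that, for every $\tau$,
\begin{equation}\label{eq:trace}
\int_i^{i+1}g_1(\sigma,\tau)^2\di\sigma\le C\eps^2 .
\end{equation}
Let $\mathcal T$ be the union of the balls $B_{C_0\eps}(\xi(\vartheta(\sigma)))$, $\sigma\in[i,i+1]$. Fix $y$, and consider a piece of a ray from $y$ with endpoints $x',x''\in\mathcal T$. By \eqref{eq:speed}, its length satisfies $l\le|\rho(x')-\rho(x'')|+C\eps\le Ce^i$. By Lemma \ref{lem:height}(c), $\rho$ stays on this piece within $C\eps$ of the interval between $\rho(x')$ and $\rho(x'')$. So there $S\simeq e^i$ and $|\nabla\rho|\le\Lambda:=1+C\eps e^{-i}$. For almost every ray it follows that
\[
\int_0^l\frac{\omega^2}{S^2}\di r\le\int_0^l(\Lambda^2-\rho'^2)\di r\le2\Lambda\big(\Lambda l-|\rho(x')-\rho(x'')|\big)\le C\eps .
\]
Now \eqref{eq:ray} gives $\int_{\mathcal T}\omega_{xy}^2A_{xy}\di\mm(x)\le Ce^{2i}\eps^{N+1}$. A point lies in $B_{C_0\eps}(\xi(\vartheta(\sigma)))$ for a set of $\sigma$ of measure at most $C\eps e^{-i}$. Hence the integral over $\sigma$ of the laws of $x_\sigma$ is at most $C\eps^{1-N}e^{-i}\mm|_{\mathcal T}$. Since $s\simeq e^i$, this proves \eqref{eq:trace}. The symmetric quantity $g_2$ satisfies the same bound, with $\sigma$ and $\tau$ exchanged.

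\emph{Step 4: integration.} Let $\ell=\min\{1,Le^{-\min\{i,j\}}\}$. Cut the segment into at most $C/\ell$ pieces, each contained in a square $Q'\subset[i,i+1]\times[j,j+1]$ of side $\ell$. Since $e^{\max\{i,j\}}\le C(e^{\min\{i,j\}}+L)$, \eqref{eq:speed} gives $d\le CL$ on these squares. By \eqref{eq:point} and Step 2,
\[
|\nabla\bar k|\le CLe^{-i-j}\big(\eps+\ell^{1/2}(g_1+g_2)\big)\qquad\text{on }Q'.
\]
At a point $P\in Q'$, the function $\bar k$ differs from its mean on $Q'$ by at most $C\int_{Q'}|\nabla\bar k(P')|\,|P-P'|^{-1}\di P'$. By \eqref{eq:trace} and Cauchy--Schwarz on horizontal lines,
\[
\int_{Q'}\frac{g_1(P')}{|P-P'|}\di P'\le C\eps\int_{-\ell}^\ell|\tau|^{-1/2}\di\tau\le C\eps\ell^{1/2},
\]
and likewise for $g_2$. So the oscillation of $\bar k$ on $Q'$ is at most $C\eps\ell Le^{-i-j}$. Summing over the pieces completes the proof.
\end{proof}

We give the set of meridians the pseudo-distance $\theta(\xi,\eta)=\sfd(\xi(\frac\pi2),\eta(\frac\pi2))$.

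\begin{proposition}\label{prop:cos}
For all meridians $\xi,\eta$ and all $s,t\in[0,\pi]$,
\begin{equation}\label{eq:cos}
\big|\sfd(\xi(s),\eta(t))-D_{\theta(\xi,\eta)}(s,t)\big|\le C\eps .
\end{equation}
There is $C_1=C_1(N)$ such that, if $\theta(\xi,\eta)\le\pi-C_1\eps$, there are meridians $\xi_r$, $0\le r\le\theta(\xi,\eta)$, going from $\xi$ to $\eta$, with $\theta(\xi_r,\xi_{r'})\le|r-r'|+C\eps$.
\end{proposition}
\begin{proof}
Write $\theta=\theta(\xi,\eta)$, $D=\sfd(\xi(s),\eta(t))$ and $D_a=D_a(s,t)$.

\emph{Step 1: acute angles.} Let $s=\vartheta(\sigma)$ and $t=\vartheta(\tau)$ with $-n\le\sigma\le\tau\le1$; note that $\vartheta(1)>3\pi/4$. Put $\Theta(\tau)=\arccos k(\tau,\tau)$. Then $D(\tau,\tau)\le Ce^\tau\Theta(\tau)$; when $\Theta=2\pi/3$, this comes from Lemma \ref{lem:height}(d). Let $M,M'$ be the supremum and infimum of $\Theta$ on $[j,j+1]$. Proposition \ref{prop:square} on the diagonal gives
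\[
M(M-M')\le C\eps(e^jM+\eps)e^{-2j},
\]
and so $M-M'\le C\eps e^{-j}$. Summing over $j$, we get $|\Theta(\tau)-\min\{\theta,2\pi/3\}|\le C\eps/t$.

Since $t-s\le D+C\eps$, \eqref{eq:speed} shows that $D(\sigma',\tau)\le C(D+\eps)$ for $\sigma\le\sigma'\le\tau$. Proposition \ref{prop:square} and another geometric sum give $|k(\sigma,\tau)-k(\tau,\tau)|\le C\eps(D+\eps)/(st)$. In terms of the truncation $D^*$ of $D$ to $[t-s,D_{2\pi/3}]$, this reads
\[
|\cos D^*-\cos D_{\Theta(\tau)}|\le C\eps(D+\eps)\le C\eps(D^*+\eps).
\]
Here we used $D\le Ct\le CD_{2\pi/3}$. Since $D_{2\pi/3}\le\pi-c$, it follows that $|D^*-D_{\Theta(\tau)}|\le C\eps$. With \eqref{eq:trig} we obtain
\[
\big|\min\{D,D_{2\pi/3}\}-\min\{D_\theta,D_{2\pi/3}\}\big|\le C\eps .
\]
Now $D_{2\pi/3}-D_{\pi/2}\ge c\min\{s,t\}$. So, if $s,t\ge K_1\eps$ with $K_1=K_1(N)$ large,
\begin{equation}\label{eq:acute}
\text{\eqref{eq:cos} holds when $s,t\le3\pi/4$ and either $\theta\le\pi/2$ or $D\le D_{\pi/2}$.}
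\end{equation}
Replacing $f$ by $-f$ gives the mirror statement at the other pole.

Take $\xi=\eta$ in these two statements, and use Lemma \ref{lem:height}(c),(d). We find $\sfd(p_+,\xi(t))=t+O(\eps)$ and $\sfd(p_-,\xi(t))=\pi-t+O(\eps)$ for all $t$. Hence, for any two meridians,
\begin{equation}\label{eq:poles}
D_0-C\eps\le D\le D_\pi+C\eps .
\end{equation}
This proves \eqref{eq:cos} when $s$ or $t$ is within $K_1\eps$ of $\{0,\pi\}$. So \eqref{eq:acute} holds with no lower bound on $s,t$.

\emph{Step 2: $D_\theta\le D+C\eps$ always.} The quantity $D_{\theta(\xi,\eta)}(s,t)$ is a pseudo-distance on pairs $(s,\xi)$, and every point lies on a meridian. By \eqref{eq:acute}, two pairs representing the same point are $C\eps$-close. So it suffices to cut a geodesic into boundedly many pieces and prove the bound for each. By symmetry, consider a piece of length at most $\pi/8$ in $\{\rho\le3\pi/4\}$, with endpoints $x,y$. If $\sfd(x,y)\ge\rho(x)+\rho(y)$, the bound is trivial. Otherwise cut it at a point $x'$ with $\sfd(x,x')\le\rho(x)$ and $\sfd(x',y)\le\rho(y)$. Then $\cos\sfd(x,x')\ge|\cos\rho(x)|$, so $\sfd(x,x')\le D_{\pi/2}(\rho(x),\rho(x'))$ and \eqref{eq:acute} applies. The same holds for $x',y$.

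\emph{Step 3: the meridians $\xi_r$.} Write a unit speed geodesic from $\xi(\frac\pi2)$ to $\eta(\frac\pi2)$ as $r\mapsto\xi_r(s_r)$. As long as $r+C\eps<\pi/2$, Step 2 gives
\begin{equation}\label{eq:mid}
\sin s_r\,\cos\theta(\xi,\xi_r)\ge\cos(r+C\eps)>0,
\end{equation}
and so $\theta(\xi,\xi_r)\le r+C\eps$. The same holds from the other end. If $\theta\le\pi-C_1\eps$, then $\xi_{\theta/2}$ is therefore a midpoint up to $C\eps$, and two bisections reduce the claim to the case $\theta\le\pi/3$. In that case the triangle inequality gives $\theta(\xi,\xi_r)\ge r-C\eps$, and \eqref{eq:mid} yields $\sin s_r\ge1-C\eps$. The claim follows from Step 2 and the second inequality in \eqref{eq:trig}.

\emph{Step 4: $D\le D_\theta+C\eps$ always.} By \eqref{eq:poles} we may assume $\theta\le\pi-C_1\eps$ and $0<s,t<\pi$. Cut the minimal arc of $\mathbb S^2$ from $(s,0)$ to $(t,\theta)$ into at most four arcs, each lying on one side of the equator and spanning a longitude at most $\pi/3$. To a cut point $(s',r)$ associate $\xi_r(s')$. Apply \eqref{eq:acute} or its mirror image to consecutive points, and sum.
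\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:obata}]
If $N<2$, then $X$ is a needle. By Lemma \ref{lem:1d}, the map $\sr$ shows that $X$ is $C(\pi-\diam X)$-close to the model space, which is the suspension of a point. We conclude by the bound $(\pi-\diam X)^N\le C(\lambda_1-N)$ of \cite{CMS}.

Let $N\ge2$. Since $\Susp(X)$ is bounded, it suffices to prove $\Susp(X)\le C\eps$ in the setting above.

\emph{The metric.} Choose a meridian through each point of a finite $\eps$-net of $X$. Let $Y_0$ be the resulting finite metric space, with distance $\theta$. Assigning to $x$ a nearest point of the net gives a Borel map $\Pi:X\to Y_0$. By \eqref{eq:cos}, the point of the meridian $\Pi x$ with parameter $\rho(x)$ is $C\eps$-close to $x$, and every meridian is $C\eps$-close to $Y_0$.

Embed $Y_0$ in $\ell^\infty(Y_0)$ by $\xi\mapsto\theta(\xi,\cdot)$. Let $Y$ be its closed $C_2\eps$-neighbourhood, a finite union of cubes, with the intrinsic distance. Let $\xi,\eta\in Y_0$ with $\theta(\xi,\eta)\le\pi-C_1\eps$. The curve $r\mapsto\inf_{r'}\{\theta(\xi_{r'},\cdot)+|r-r'|\}$ is $1$-Lipschitz and $C\eps$-close to $\theta(\xi_r,\cdot)$. It lies in $Y$ if $C_2$ is large. Hence
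\[
\theta\le\min\{\sfd_Y,\pi\}\le\theta+C\eps\qquad\text{on }Y_0\times Y_0 .
\]
Suppose that $\xi,\eta\in Y_0$ lie in different components of $Y$. By Lemma \ref{lem:anti}, every element of $Y_0$ is then $C\eps$-close to $\xi$ or $\eta$. So $X$ is covered by the four balls of radius $\frac\pi4+C\eps$ centred at $\xi(\frac\pi4),\xi(\frac{3\pi}4),\eta(\frac\pi4),\eta(\frac{3\pi}4)$. Each centre is at distance at least $\pi-C\eps$ from another one. By Bishop--Gromov each ball has measure at most $V(\frac\pi4+C\eps)<\frac14$, a contradiction.

Thus $Y$ is compact and geodesic. The map $\Psi=(\rho,\Pi):X\to\Sigma Y$ has distortion at most $C\eps$ and $C\eps$-dense image.

\emph{The measure.} Let $\tilde\mm=S^{-N}\mm$ on $\{S>0\}$. For a function $g$ on $\R\times Y$ supported in $[-1,1]\times Y$, put
\[
\|g\|=\sup|g|+\Lip g,\qquad L_g(a)=\int g(b-a,\Pi)\di\tilde\mm .
\]
Let $|a|\le n-3$ and $|\sigma|\le1$. By \eqref{eq:jac}, \eqref{eq:bdot} and Lemma \ref{lem:height}(a),
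\[
L_g(a+\sigma)=\int g(b\circ F_\sigma-a-\sigma,\Pi\circ F_\sigma)\,\exp\Big(\int_0^\sigma\frac{Nfw}{S^2}\circ F_\tau\di\tau+O(\eps)\Big)\di\tilde\mm .
\]
The integrand is bounded by $C\|g\|$ and vanishes outside $\{|b-a|\le2\}$. By Lemma \ref{lem:height}(d), $\tilde\mm(\{|b-a|\le3\})\le C$. Cover $\{|b-a|\le2\}$ by balls $B_\eps(x)$ centred in it, with bounded overlap. The sets $B_\eps(x)\setminus G_x$ have total $\tilde\mm$-measure at most $C\eps e^{|a|}$.

For $x'\in G_x$, both $x'$ and $F_\sigma x'$ are $C\eps$-close to the meridian constructed from $x$. By \eqref{eq:cos} and \eqref{eq:trig}, $\theta(\Pi x',\Pi F_\sigma x')\le C\eps e^{|a|}$. By Lemma \ref{lem:tube}, the integrand at $x'$ thus differs from $g(b(x')-a,\Pi x')$ by at most $C\eps e^{|a|}\|g\|$. So $|L_g(a+\sigma)-L_g(a)|\le C\eps e^{|a|}\|g\|$, and by summation
\begin{equation}\label{eq:shift}
|L_g(a)-L_g(0)|\le C\eps e^{|a|}\|g\|\qquad(|a|\le n-3).
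\end{equation}

Let $G$ be $1$-Lipschitz on $\Sigma Y$ with $|G|\le\pi$. Put $\chi(\sigma)=(1-|\sigma|)^+$ and
\[
g_a(\sigma,y)=\chi(\sigma)\sech^N(\sigma+a)\,G(\vartheta(\sigma+a),y),\qquad\text{so that }\|g_a\|\le Ce^{-N|a|}.
\]
With $\nu=c_N\Pi_\sharp(\chi(b)\tilde\mm)$, Fubini's theorem gives
\[
\int_\R L_{g_a}(a)\di a=\int_{\{S>0\}}G\circ\Psi\di\mm,\qquad\int_\R L_{g_a}(0)\di a=\int G\di(\mm_N\otimes\nu).
\]
The range $|a|>n-3$ and the set $\{S=0\}$ contribute $O(\eps^N)$, by Lemma \ref{lem:height}(d). By \eqref{eq:shift}, $\int G\circ\Psi\di\mm$ and $\int G\di(\mm_N\otimes\nu)$ differ by at most $C\eps$. Taking $G=1$ gives $\nu(Y)=1+O(\eps)$. After normalising $\nu$, we conclude that $W_1(\Psi_\sharp\mm,\mm_N\otimes\nu)\le C\eps$. Hence $\sfd_{mGH}(X,\Sigma Y)\le C\eps$.
\end{proof}

\subsection{The reverse H\"older deficit}

We return to the setting of Theorem \ref{thm:main}, with any $N>1$; the notation of the previous subsection is no longer in force. Recall that $u$ is bounded. Put $t_1=\|u\|_\infty$ and $\mu(t)=\mm(\{u>t\})$. Let $y$ and $\zeta=z\circ V^{-1}$ be the decreasing rearrangements of $u$ and $z$ on $[0,1]$, and put
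\[
Y(s)=\int_0^sy,\qquad Z(s)=\int_0^s\zeta,\qquad k=\frac\lambda{\I^2},\qquad A(t)=\lambda Y(\mu(t)),\qquad\Gamma(t)=\frac{A(t)}{\I(\mu(t))}.
\]
The equation for $z$ reads $-\zeta'=kZ$ on $(0,\alpha)$. The next lemma is the Talenti-type inequality $-y'\le kY$ of \cite{MV,GM}, with an exact remainder.

\begin{lemma}\label{lem:id}
The function $y$ is absolutely continuous, and $-y'=(1-\psi)kY$ on $\{y>0\}$ with $0\le\psi\le1$. For every Borel $W\ge0$ vanishing outside $(0,t_1)$,
\begin{equation}\label{eq:id}
\int W(u)\Big(\frac{|\nabla u|}{\Gamma(u)}-1\Big)^2\di\mm+2\int W(t)\frac{\Per(\{u>t\})-\I(\mu(t))}{\Gamma(t)}\di t=\int W(y)\,\psi\di s .
\end{equation}
\end{lemma}
\begin{proof}
Testing \eqref{eq:pde} with functions of $u$ gives $u_\sharp(|\nabla u|^2\mm)=A\di t$ on $(0,t_1)$. The coarea formula gives $u_\sharp(|\nabla u|\mm)=\Per(\{u>t\})\di t$. Let $W$ be bounded with compact support in $(0,t_1)$. Expanding the square, we find that the left side of \eqref{eq:id} equals
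\[
\int W(y)\di s-\int W\,\frac{\I(\mu)^2}A\di t .
\]
This is non-negative by the L\'evy--Gromov inequality. So $-\mathrm d\mu\ge\I(\mu)^2A^{-1}\di t$ on $(0,t_1)$. Hence the monotone function $y$ is continuous, and locally Lipschitz where $0<y<t_1$. It is therefore absolutely continuous.

Define $\psi\le1$ by the stated equation. The substitution $t=y(s)$ turns the last display into $\int W(y)\psi\di s$. We have $\psi=1$ on the intervals where $y$ is constant, and $y$ is injective elsewhere. As $W$ is arbitrary, $\psi\ge0$. Monotone convergence gives \eqref{eq:id} for general $W$.
\end{proof}

\begin{lemma}\label{lem:ode}
We have $t_1\le z(0)$ and $\int_0^1|y^p-\zeta^p|\di s\le C\delta$. If $\delta$ is small, there is $s_*\in[\alpha/2,\alpha]$ such that
\begin{equation}\label{eq:psi}
\int_0^{s_*}s^{2/N}y^p\,\psi\di s+\int_{s_*}^1y^p\di s\le C\delta .
\end{equation}
\end{lemma}
\begin{proof}
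On $(0,\alpha)$ we have $y>0$ and $(yZ-\zeta Y)'=\psi kYZ\ge0$. Thus $yZ\ge\zeta Y$, and $g=(y/\zeta)^p$ satisfies
\begin{equation}\label{eq:g}
\frac{g'}{pg}=k\,\frac{yZ-\zeta Y}{y\zeta}+\psi\frac{kY}y\ge\psi\frac{kY}y\ge0 .
\end{equation}
By \eqref{eq:deficit}, $g(0)\le1$ and $y(0)\ge1$. So $t_1\le z(0)$ and $g\ge c$.

Put $x(s)=\int_0^s\zeta^p$ and $\Phi(s)=\int_0^s(\zeta^p-y^p)$. On $[0,\alpha]$, $\Phi$ is a concave function of $x\in[0,1]$, with derivative $1-g$. On $[\alpha,1]$ it decreases to $0$. Hence
\[
T:=\max\Phi=\tfrac12\int_0^1|y^p-\zeta^p|\di s,\qquad\Phi\ge T\min\{x,1-x\}.
\]
If $q=\infty$, then $T\le1-g(0)\le C\delta$. If $q<\infty$, write $\zeta^q-y^q=M\Phi'$, where
\[
M=\frac qp\int_0^1\big(a\zeta^p+(1-a)y^p\big)^{q/p-1}\di a .
\]
The function $M$ is non-increasing in $s$. Since $\zeta$ is strictly decreasing on $[0,\alpha]$ and $0\le y\le z(0)$, we have $M(\alpha/3)-M(2\alpha/3)\ge c$. Therefore
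\[
C\delta\ge\int_0^1(\zeta^q-y^q)\di s=\int_0^1\Phi\di(-M)\ge cT .
\]

Let $s_*=\sup\{s<\alpha:g(s)\le2\}$. Beyond $s_*$ we have $y^p\ge2\zeta^p$. So $\int_{s_*}^1y^p\le2T$ and $\int_{s_*}^1\zeta^p\le T$, and the latter gives $s_*\ge\alpha/2$ for small $\delta$. Integration by parts gives
\[
\int_0^\alpha x(1-x)\,g'\di s=\int_0^1(1-2x)(1-g)\di x\le2T .
\]
There is no boundary term, as $g$ is monotone and integrable in $x$. On $(0,s_*)$ we have
\[
g\simeq1,\qquad x\simeq Y\simeq s,\qquad1-x\simeq\zeta^{p+1}\simeq y^{p+1},\qquad k\simeq s^{2/N-2}.
\]
So \eqref{eq:g} gives $x(1-x)g'\ge c\,s^{2/N}y^p\psi$ there, which proves \eqref{eq:psi}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The left sides of \eqref{eq:m1}--\eqref{eq:m3} are bounded, so we may assume that $\delta$ is small.

\emph{Step 1: the space.} Since $y$ is monotone and $y^p$ is close to $\zeta^p$ in $L^1$, the interval $(y(\alpha/4),y(\alpha/8))$ has length at least $c$. On it $t\simeq1$, $\Gamma\simeq1$ and $\mu\in[\alpha/8,\alpha/4]$. Take its indicator as $W$ in \eqref{eq:id}. By \eqref{eq:psi}, it contains a level $t_0$ such that $E=\{u>t_0\}$ has $\delta_E\le C\delta$. As $\delta_E$ is small, Theorem \ref{thm:LG} gives \eqref{eq:m1} and $\lambda_1-N\le C\delta$. Theorem \ref{thm:obata} then gives \eqref{eq:m2}.

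\emph{Step 2: reduction of \eqref{eq:m3}.} If $N\ge2$, take the needles $X_i$ and the point $x_0$ associated with $E$ in the proof of Theorem \ref{thm:LG}. If $N<2$, regard $X=[0,D]$ as a single needle, oriented so that the first alternative of Lemma \ref{lem:1d}(i) holds, and take $x_0=0$. In both cases \eqref{eq:needles} holds with $v=\mu(t_0)$, and $\sr_\sharp\mm_i=\mm_N$.

Since $z^p$ is bounded and monotone, \eqref{eq:needles} gives $\int|z^p(\sr)-z^p(\sfd_{x_0})|\di\mm\le C\delta^{1/N}$. Lemma \ref{lem:ode} gives $\int|z^p(\sr)-y^p(\sv)|\di\mm\le C\delta$. It remains to prove
\begin{equation}\label{eq:goal}
\int|u^p-y^p(\sv)|\di\mm\le C\delta^{1/N}.
\end{equation}

\emph{Step 3: $N\ge2$.} Put $r_t=r(\mu(t))$, $t_*=y(s_*)<t_0$ and $\Xi=(|\nabla u|/\Gamma(u)-1)^+$. The left side of \eqref{eq:goal} is $2\int_0^{t_1}e(t)\di(t^p)$, where
\[
e(t)=\mm(\{u>t,\ \sr\ge r_t\})=\mm(\{u\le t,\ \sr<r_t\}).
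\]
Fix $t\in[t_*,t_1)$ with $t>0$. Let $U_t$ be the set where $u$ is strictly between $t$ and $t_0$. By Lemma \ref{lem:id},
\[
\Big|\int_{t_0}^t\frac{\mathrm d\tau}{\Gamma(\tau)}\Big|=|r_t-r_{t_0}|-\beta(t),\qquad\text{where }\beta(t)=\Big|\int_{\mu(t_0)}^{\mu(t)}\frac\psi\I\di s\Big|.
\]
Consider a needle with $\delta_i\le c$, parametrised by $\sr$. The other needles have total measure at most $C\delta$. By Lemma \ref{lem:1d}, $|\partial_\sr u|\le|\nabla u|$. By \eqref{eq:needles}, $u$ takes the value $t_0$ at some $\bar r\in[c,\pi/2]$ with $|\bar r-r_{t_0}|\le C\delta_i$.

Use the first expression for $e(t)$ if $t>t_0$, and the second if $t<t_0$. By \eqref{eq:needles}, apart from a set of $\mm_i$-measure $C\delta_i$, the points $r'$ which it counts lie between $r_t$ and $\bar r$. Between such an $r'$ and $\bar r$, the function $u$ takes all values between $t$ and $t_0$. Hence
\[
|r_t-r_{t_0}|-\beta(t)\le|r'-\bar r|+\Big|\int_{r'}^{\bar r}\Xi\,\mathbf 1_{U_t}\di\sr\Big|,
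\]
and so
\[
|r'-r_t|\le C\delta_i+\beta(t)+\Big|\int_{r'}^{\bar r}\Xi\,\mathbf 1_{U_t}\di\sr\Big|.
\]
Multiply this by $h_N(r')$. If $t>t_0$, then $h_N$ is increasing on $[r_t,\bar r]$. If $t<t_0$, then $h_N\simeq1$ on $[\bar r,r_t]\subset[c,r(\alpha)]$. In both cases the interval between $r_t$ and $r'$ has measure at most $C(\delta_i+\beta(t)+\int_{U_t}\Xi\di\mm_i)$. Taking the supremum over $r'$ and integrating in $i$, we get
\[
e(t)\le C\Big(\delta+\beta(t)+\int_{U_t}\Xi\di\mm\Big).
\]
For $t<t_*$ we use instead $e(t)\le e(t_*)+\mm(\{t<u\le t_*\})$.

Let $W(t)=t^p$ on $(t_*,t_0]$, $W(t)=t_1^p-t^p$ on $(t_0,t_1)$, and $W=0$ elsewhere. Fubini's theorem gives
\[
\int_0^{t_1}e(t)\di(t^p)\le C\delta+C\int\frac{W(y)\psi}\I\di s+C\int W(u)\,\Xi\di\mm+\int_{\{y\le t_*\}}y^p\di s .
\]
Since $t_1-y(s)\le\int_0^skY\le Cs^{2/N}$, we have $W(y)\le Cs^{2/N}y^p\mathbf 1_{(0,s_*)}$. We bound the three integrals using \eqref{eq:psi}.
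\begin{itemize}
\item In the first, $\I\simeq s^{1-1/N}$. Splitting at $s=\delta$ gives the bound $C\delta^{3/N}+C\delta^{1/N}$.
\item The second is at most $C\delta^{1/2}\le C\delta^{1/N}$, by Cauchy--Schwarz and \eqref{eq:id}.
\item The third is at most $C\delta$, because $\psi=1$ and $s\ge\alpha/8$ almost everywhere on $\{s<s_*:y=t_*\}$.
\end{itemize}
This proves \eqref{eq:goal}.

\emph{Step 4: $N<2$.} Now $\Omega$ is an interval of the needle $([0,D],h)$. On $\Omega$ the flux $hu'$ is decreasing, and its total variation is $\lambda\int u\di\mm\le C$. It vanishes at an interior maximum of $u$ or at an endpoint of $X$ belonging to $\Omega$. So $|hu'|\le C$, and $|\partial_\sv u|\le Ch^{-2}\le C\I(\sv)^{-2}$. The function $\I^{-2}$ is integrable because $N<2$. This also shows that $W^{1,2}(X)$ embeds in $C(X)$, so $u$ vanishes at every point outside $\Omega$.

By \eqref{eq:needles}, $u>t_0\ge c$ at some point with $\sv\le C\delta+c'$, where $c'>0$ is as small as we like. For small $\delta$ it follows that $u(0)>0$. Thus $0\in\Omega$, the flux vanishes at $0$, and $u$ is non-increasing. So $u=y(\sv)$, and \eqref{eq:goal} is trivial.
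\end{proof}

\subsection{Optimality of the exponents}\label{sec:sharp}

Every subinterval of $[0,\pi]$, with the normalised restriction of $\mm_N$, is an $\RCD(N-1,N)$ space. If its length is $\pi-\eps$, then $\Susp(X)\ge\eps/2$, since suspensions have diameter $\pi$. Fix $\alpha\in(0,1)$ and the corresponding $\lambda$.

First take $X=[0,\pi-\eps]$ and $\Omega=[0,r(\alpha))$. Then $u$ is a multiple of $z$, and
\[
\delta=\big(1-V(\pi-\eps)^{1/p-1/q}\big)\|z\|_{L^q(\mm_N)}\simeq\eps^N .
\]
So \eqref{eq:m1} and \eqref{eq:m2} are optimal for all $p<q\le\infty$. Since $\lambda_1-N\le C\delta$, so is Theorem \ref{thm:obata}.

Next take $X=[\eps,\pi]$ and $q<\infty$. Continue $z$ past $r(\alpha)$ as a solution $z_1$ of $(h_Nz_1')'=-\lambda h_Nz_1$, and let $z_2$ be an independent solution. Near $0$ we have $|z_1'|\simeq t$ and $|z_2|\le C|z_2'|\simeq t^{1-N}$. So $\tilde u=z_1+az_2$ satisfies $\tilde u'(\eps)=0$ for some $a=O(\eps^N)$. Its first zero in $X$ is $r_\eps=r(\alpha)+O(\eps^N)$. Thus $\Omega=[\eps,r_\eps)$ has first eigenvalue $\lambda$, and its normalised eigenfunction is uniformly bounded and satisfies $\int|u^p-z^p|\di\mm=O(\eps^N)$. Hence $\delta=O(\eps^N)$.

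On the other hand, for $g=z^p$ the function
\[
x_0\mapsto\int\big|g(t)-g(|t-x_0|)\big|\di\mm_N(t)
\]
is continuous and positive on $(0,\pi]$, and it is at least $cx_0$ near $0$. Every $x_0\in X$ satisfies $x_0\ge\eps$. So the left side of \eqref{eq:m3} is at least $c\eps$ for small $\eps$. The same argument applies to $g=\mathbf 1_{[0,r(v))}$ and the initial segment $E\subset X$ of measure $v$, for which $\delta_E=O(\eps^N)$. So the exponent $1/N$ in Theorem \ref{thm:LG} is optimal as well.

Finally let $N\ge2$ be an integer and $0<a<b<\pi$. Smooth the two corners of $\min\{\sin(t-a),\,j^{-1}\sin t,\,\sin(b-t)\}$ to obtain functions $\varphi_j$ on $[a,b]$ with $\varphi_j''+\varphi_j\le0$ and $j\varphi_j\to\sin$ on $(a,b)$. The metrics $\mathrm dt^2+\varphi_j^2\,\mathrm g_{\mathbb S^{N-1}}$ on $\mathbb S^N$ are smooth and have sectional curvature at least $1$. They converge to the weighted interval $[a,b]$. The radial eigenfunctions with eigenvalue $\lambda$ solve $u'=-\lambda\varphi_j^{1-N}\int_a^t\varphi_j^{N-1}u$, so they converge uniformly up to their first zero. Letting also $a\to0$ or $b\to\pi$, we approximate each of the examples above, for fixed $\eps$, by smooth closed $N$-manifolds. So the exponents are optimal in that class too.

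{\footnotesize
\begin{thebibliography}{99}
\bibitem{Am} V. Amato, L. Barbato, E. Cristoforoni, A. L. Masiello, C. Nitsch, C. Trombetti, F. Villone, \emph{A unified quantitative approach to Chiti and Kohler--Jobin inequalities}, arXiv:2610.31063.
\bibitem{AT} L. Ambrosio, D. Trevisan, \emph{Well-posedness of Lagrangian flows and continuity equations in metric measure spaces}, Anal. PDE 7 (2014).
\bibitem{Au} E. Aubry, \emph{Pincement sur le spectre et le volume en courbure de Ricci positive}, Ann. Sci. \'Ec. Norm. Sup\'er. 38 (2005).
\bibitem{Be} J. Bertrand, \emph{Pincement spectral en courbure de Ricci positive}, Comment. Math. Helv. 82 (2007).
\bibitem{CMM} F. Cavalletti, F. Maggi, A. Mondino, \emph{Quantitative isoperimetry \`a la Levy--Gromov}, Comm. Pure Appl. Math. 72 (2019).
\bibitem{CM1} F. Cavalletti, A. Mondino, \emph{Sharp and rigid isoperimetric inequalities in metric-measure spaces with lower Ricci curvature bounds}, Invent. Math. 208 (2017).
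\bibitem{CM2} F. Cavalletti, A. Mondino, \emph{New formulas for the Laplacian of distance functions and applications}, Anal. PDE 13 (2020).
\bibitem{CMS} F. Cavalletti, A. Mondino, D. Semola, \emph{Quantitative Obata's theorem}, Anal. PDE 16 (2023).
\bibitem{CC} J. Cheeger, T. H. Colding, \emph{Lower bounds on Ricci curvature and the almost rigidity of warped products}, Ann. of Math. 144 (1996).
\bibitem{Chiti} G. Chiti, \emph{A reverse H\"older inequality for the eigenfunctions of linear second order elliptic operators}, Z. Angew. Math. Phys. 33 (1982).
\bibitem{CN} T. H. Colding, A. Naber, \emph{Sharp H\"older continuity of tangent cones for spaces with a lower Ricci curvature bound and applications}, Ann. of Math. 176 (2012).
\bibitem{Deng} Q. Deng, \emph{H\"older continuity of tangent cones in RCD(K,N) spaces and applications to non-branching}, arXiv:2009.07956.
\bibitem{FGS} M. Fathi, I. Gentil, J. Serres, \emph{Stability estimates for the sharp spectral gap bound under a curvature-dimension condition}, Ann. Inst. Fourier 74 (2024).
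\bibitem{FV} M. Fathi, I. Y. Violo, \emph{Quantitative stability in distribution for the Sobolev inequality under curvature dimension condition}, arXiv:2607.05304.
\bibitem{Gi} N. Gigli, \emph{Nonsmooth differential geometry}, Mem. Amer. Math. Soc. 251 (2018).
\bibitem{GT} N. Gigli, L. Tamanini, \emph{Second order differentiation formula on $\RCD^*(K,N)$ spaces}, J. Eur. Math. Soc. 23 (2021).
\bibitem{GM} M. A. Gunes, A. Mondino, \emph{A reverse H\"older inequality for first eigenfunctions of the Dirichlet Laplacian on RCD(K,N) spaces}, Proc. Amer. Math. Soc. 151 (2023); arXiv:2110.00292.
\bibitem{Han} B.-X. Han, \emph{Ricci tensor on $\RCD^*(K,N)$ spaces}, J. Geom. Anal. 28 (2018).
\bibitem{JLZ} R. Jiang, H. Li, H. Zhang, \emph{Heat kernel bounds on metric measure spaces and some applications}, Potential Anal. 44 (2016).
\bibitem{Ket} C. Ketterer, \emph{Obata's rigidity theorem for metric measure spaces}, Anal. Geom. Metr. Spaces 3 (2015).
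\bibitem{KL} Y. Kitabeppu, S. Lakzian, \emph{Characterization of low dimensional $\RCD^*(K,N)$ spaces}, Anal. Geom. Metr. Spaces 4 (2016).
\bibitem{Kl} B. Klartag, \emph{Needle decompositions in Riemannian geometry}, Mem. Amer. Math. Soc. 249 (2017).
\bibitem{MO} C. H. Mai, S. Ohta, \emph{Quantitative estimates for the Bakry--Ledoux isoperimetric inequality}, Comment. Math. Helv. 96 (2021).
\bibitem{MS} A. Mondino, D. Semola, \emph{Polya--Szego inequality and Dirichlet $p$-spectral gap for non-smooth spaces with Ricci curvature bounded below}, J. Math. Pures Appl. 137 (2020).
\bibitem{MV} A. Mondino, M. Vedovato, \emph{A Talenti-type comparison theorem for RCD(K,N) spaces and applications}, Calc. Var. Partial Differential Equations 60 (2021).
\bibitem{PR} L. E. Payne, M. E. Rayner, \emph{An isoperimetric inequality for the first eigenfunction in the fixed membrane problem}, Z. Angew. Math. Phys. 23 (1972).
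\bibitem{Wu} W. Wu, \emph{A Talenti-type comparison theorem for the $p$-Laplacian on RCD(K,N) spaces and some applications}, arXiv:2401.11456.
\end{thebibliography}}
\end{document}
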